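# A short proof of desingularization and global continuation for hollow vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Walsh and Wheeler proved that every non-degenerate steady configuration of point vortices can be opened into a family of hollow vortices, and that the family continues until a singularity forms. We give a short proof of both statements. The kinematic and Bernoulli conditions are written as one semilinear equation for the square root of the derivative of the conformal map. Its linear part is an explicit isomorphism plus a compact operator, and this fact replaces all the elliptic estimates of the original proof. We also weaken a hypothesis of the global theorem and sharpen its conclusion. In particular, the angular momentum alternative for the co-rotating pair can be deleted.

## 1. The theorem

### 1.1 Setting

We use the model of [CWW, §§2.2, 4].

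**Point vortices.** For $\Lambda=(\gamma_1,\dots,\gamma_M,\zeta_1,\dots,\zeta_M,c,\Omega)\in\mathbb R^M\times\mathbb C^M\times\mathbb R^2$ with distinct centres $\zeta_k$, put
$$B(z)=c-i\Omega\bar z,\qquad V_k(\Lambda)=\sum_{j\ne k}\frac{\gamma_j}{2\pi i(\zeta_k-\zeta_j)}-B(\zeta_k).$$
Fix $\Lambda_0$ with $V(\Lambda_0)=0$, all $\gamma_k^0\neq0$, and $c^0\Omega^0=0$. Its type determines a parameter space $\mathbb P_0$ and a real vector space $\mathfrak g$ of infinitesimal rigid motions $X(z)$.

| type | $\mathbb P_0$ | basis of $\mathfrak g$ |
|---|---|---|
| translating, $c^0\ne0$ | $\Omega=0$ | $1$ |
| rotating, $\Omega^0\neq0$ | $c=0$ | $iz$ |
| stationary, $c^0=\Omega^0=0$ | $c=\Omega=0$ | $1,\ i,\ iz$ |

The configuration is *non-degenerate* if $DV(\Lambda_0)\mathbb P_0$ has real codimension $\dim\mathfrak g$ in $\mathbb C^M$. This forces $M\ge2$. Choose any subspace $\mathcal P\subset\mathbb P_0$ that $DV(\Lambda_0)$ maps isomorphically onto this range. The parameters will vary in $\Lambda_0+\mathcal P$.

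**Hollow vortices.** Fix an integer $\ell\ge1$ and $\alpha\in(0,1)$. Let $\rho>0$, assume
$$\delta:=\min_{j\ne k}|\zeta_j-\zeta_k|-2|\rho|>0,$$
and let $D=\{\zeta:|\zeta-\zeta_k|>\rho\text{ for all }k\}$. A *hollow vortex configuration* is a pair $f,w$, holomorphic in $D$ and $C^{\ell+\alpha}$ up to the boundary, with the following properties.

* $f=\zeta+O(1/\zeta)$ is injective on $\overline D$, and $f'\neq0$ there. We write $\Gamma_k$ for the image of the $k$-th circle and $T$ for its anticlockwise unit tangent.
* $w-w^0$ is single-valued and vanishes at infinity, where $w^0=\sum_k\frac{\gamma_k}{2\pi i}\log(\zeta-\zeta_k)$.
* The conjugate relative velocity $U=w'/f'-B(f)$ satisfies
$$U=q_k\overline T\quad\text{on }\Gamma_k,\qquad q_k\in\mathbb R\text{ constant}.\tag{1}$$

Equation (1) says that $\overline U$ is tangent to $\Gamma_k$ (the kinematic condition) and has constant length there (the Bernoulli condition). Degeneration is measured by
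$$N_c=\sup_{\partial D}|f'|+\sup_{\zeta\ne\xi\in\partial D}\frac{|\zeta-\xi|}{|f(\zeta)-f(\xi)|}+\frac1{\min_{j\ne k}\operatorname{dist}(\Gamma_j,\Gamma_k)},\qquad N_v=\sup_{\partial D}\Big(|U|+\frac1{|U|}\Big).$$

**Coordinates.** Let $A_r=C^{r+\alpha}(\mathbb T;\mathbb C^M)$, with variable $\tau=e^{i\theta}$ and componentwise products. Write $\langle y\rangle\in\mathbb C^M$ for the mean of $y$. Let $\Pi$ be the projection onto the strictly negative Fourier modes. It is bounded on $A_r$ by Privalov's theorem [Z, Ch. III]. Elements of $A_r^-=\Pi A_r$ extend holomorphically to $|\tau|>1$, and for these we set
$$\mathcal Ey(\zeta)=\sum_k y_k\Big(\frac{\zeta-\zeta_k}\rho\Big).$$
The *trace* of a function $\Phi$ on $\overline D$ is $(\Phi(\zeta_k+\rho\tau))_k$. If $\Phi$ is holomorphic in $D$, continuous on $\overline D$, vanishes at infinity and has trace $y\in A_r$, then Cauchy's formula gives
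$$\Phi=\mathcal E\Pi y.\tag2$$
So a configuration is described by $(\phi,\psi,Q,\Lambda,\rho)$, where $\phi,\psi\in A_\ell^-$, $Q\in\mathbb R^M$ and
$$f=\mathrm{id}+\rho^2\mathcal E\phi,\qquad w=w^0+\rho\,\mathcal E\psi,\qquad \rho Q_k=\rho^2q_k^2-\frac{\gamma_k^2}{4\pi^2}.\tag3$$
Continuity and analyticity of families refer to these coordinates. They are equivalent to those of [CWW], whose real densities are $-2\operatorname{Re}\phi$ and $-2\operatorname{Re}\psi$.

### 1.2 Results

**Theorem 1.** *Let $\Lambda_0$ be non-degenerate.*

*(a) There is a real-analytic map $\rho\mapsto(\phi,\psi,Q,\Lambda)$ on an interval $|\rho|<\rho_1$, with $\Lambda\in\Lambda_0+\mathcal P$. It equals $(0,0,0,\Lambda_0)$ at $\rho=0$ and is a hollow vortex configuration for $\rho>0$.*

*(b) Suppose some circulation $\gamma_j$ is constant on $\Lambda_0+\mathcal P$. Then the branch $\rho\ge0$ extends to a continuous curve, parametrized by $s\in[0,\infty)$, which consists of hollow vortex configurations for $s>0$. The curve has a real-analytic reparametrization near each point, and*
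$$N_c+N_v+|\Lambda|\to\infty\qquad\text{as }s\to\infty.$$

This is the main result of [CWW] (Theorems 1.4 and 1.5), which states (b) with $\limsup$ in place of the limit. Sections 2–5 contain the whole proof. Section 6 adds local uniqueness, the asymptotics, the three symmetric examples of [CWW], and the following improvement.

**Theorem 2.** *In Theorem 1(b) it suffices that one of $\gamma_1,\dots,\gamma_M,c,\Omega$ be a nonzero constant on $\Lambda_0+\mathcal P$. This is automatic if $\mathcal P$ is a coordinate subspace. Moreover,*
$$N_c+N_v+\max_k|\zeta_k|\to\infty\qquad\text{as }s\to\infty .$$

### 1.3 Previous work and what is new

Traizet [T] constructed small hollow vortices from minimal surfaces, without rotation and with equal boundary speeds. To my knowledge, the only proof of the general theorem is that of [CWW]. Later work adapts that method to imploding vortices [CWW3], wave-borne vortices [SWZ] and periodic streets [OW]. The last of these obtains a limit rather than a $\limsup$ in its setting.

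The proof in [CWW] treats two real boundary conditions, one of them fully nonlinear. The present proof differs as follows.

| Step | In [CWW] | Here |
|---|---|---|
| Fredholm property | Schauder estimates for a linearized Riemann–Hilbert system (§7.1) | Lemma 5: isomorphism plus compact |
| Compactness | Elliptic estimates for the stream function and for $\log f'$, then a Schauder bootstrap (§7.2) | Lemma 5 again |
| Cokernel due to symmetry | Identities for arbitrary residuals of both conditions, case by case (§5) | One contour integral for a constant residual |
| Injectivity of $f$ | Winding number arguments (§§3.2, 7.2) | Maximum principle for the difference quotient |

Several ideas are borrowed.

* For a single vortex, Kunz, Tanveer and Crowdy [KTC, §2.2], following Crowdy and Tanveer, write the complex boundary condition in terms of $\sqrt{f'}$ and prove local existence by contraction. The same structure appears in the classical relation between the Szegő and Garabedian kernels.
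* Adding unknowns in the cokernel and then proving that they vanish is the device of Hassainia and Wheeler [HW, Lemma 2.6]. Our contour integral is the one in Blasius's force and torque formulas.
* The scaling (3), the analytic continuation of the vanishing of the extra unknowns, and the use of a fixed circulation to bound $\rho$ below come from [CWW].

No result of [CWW] is used. Beyond textbook analysis we need one abstract theorem, which [CWW] also quotes. It is the Dancer–Buffoni–Toland theorem ([D], [BT, Theorem 9.1.1]), in the implicit function form of [CWW2, Theorem B.1].

**Theorem A.** *Let $\mathcal X,\mathcal Y$ be real Banach spaces, $\mathcal O\subset\mathcal X\times\mathbb R$ open, and $F:\mathcal O\to\mathcal Y$ real-analytic. Assume that*

1. *$F(x_0,0)=0$ and $D_xF(x_0,0)$ is invertible;*
2. *$D_xF$ is Fredholm of index zero throughout $\mathcal O$;*
3. *every bounded sequence of zeros of $F$ at positive distance from $\partial\mathcal O$ has a convergent subsequence.*

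*Then the local branch of zeros $(x,\rho)$ with $\rho\geq0$ extends to a continuous curve of zeros $(x(s),\rho(s))$, $s\ge0$, starting at $(x_0,0)$, with a real-analytic reparametrization near each point. The curve is either periodic or eventually leaves every compact subset of $\mathcal O$.*

## 2. Preliminaries

**The trace operator.** The trace of $\mathcal Ey$ is $Ey=y+Ry$, where
$$(Ry)_k=\sum_{j\ne k}\sum_{n\ge1}\hat y_j(-n)\Big(\frac{\rho}{\zeta_k-\zeta_j+\rho\tau}\Big)^n .$$
We use this formula for all real $\rho$ with $\delta>0$. The ratio in brackets has modulus at most $|\rho|/(|\rho|+\delta)$ for $|\tau|\le1$. It stays below a constant less than $1$ for $\tau$ in a slightly larger disc and for nearby complex values of $\rho,\zeta_1,\dots,\zeta_M$. So this series of finite-rank operators converges in norm, locally uniformly in the parameters.

Hence $R:A_r^-\to A_r$ is compact, depends analytically on the parameters, and vanishes at $\rho=0$. Also
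$$\Pi R=0,\qquad \|R\Pi y\|_\infty\le M|\rho|\,\delta^{-1}\|y\|_\infty.\tag4$$

**The primitive.** Put $J\tau^n=\tau^{n+1}/(n+1)$ for $n\le-2$, and $J\tau^n=0$ for $n\geq-1$. Then $J:A_r\to A_{r+1}^-$ is bounded, and $\|Jy\|_\infty\le C\|y\|_{L^2}$ by Cauchy–Schwarz. For $\rho>0$,
$$(\rho\,\mathcal EJy)'=\mathcal E\Pi y-\sum_k\frac{\rho\langle\tau y_k\rangle}{\zeta-\zeta_k}.\tag5$$

**Injectivity.** For $\rho,\delta>0$, $\phi\in A_\ell^-$ and $f=\mathrm{id}+\rho^2\mathcal E\phi$, let
$$m=\inf_{\zeta\ne\xi\in\overline D}|\Delta(\zeta,\xi)|,\qquad \Delta(\zeta,\xi)=\frac{f(\zeta)-f(\xi)}{\zeta-\xi}.$$
If $m>0$, then $f$ is injective with $f'\ne0$ on $\overline D$. It then maps $D$ onto the exterior of $M$ disjoint Jordan curves.

**Lemma 3.** *The number $m$ depends continuously on $(\phi,\zeta_1,\dots,\zeta_M,\rho)$, and $m\ge1-C\rho\|\phi\|_{C^1}$. If $m>0$, then $m\ge N_c^{-1}$ and $\delta\ge N_c^{-2}$.*

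*Proof.* Let $[\phi_k]$ be the difference quotient of $\phi_k$ on $\{|\tau|\ge1\}^2$. Then
$$\Delta(\zeta,\xi)=1+\rho\sum_k[\phi_k]\Big(\frac{\zeta-\zeta_k}\rho,\frac{\xi-\zeta_k}\rho\Big).$$
Two points of $\{|\tau|\ge1\}$ are joined in that set by a path of length at most $\pi/2$ times their distance. So $|[\phi_k]|\le\frac\pi2\|\phi_k\|_{C^1}$, which gives the first lower bound.

Approximating $\phi_k$ in $C^1$ by its Fejér means shows that $[\phi_k]$ is a uniform limit of polynomials in the reciprocals of its arguments. Thus $\Delta$ extends to $(\overline D\cup\{\infty\})^2$, is holomorphic in each variable, and is jointly continuous in its arguments and the data. The compact set $\overline D\cup\{\infty\}$ moves continuously with the data, so $m$ is continuous.

If $m>0$, apply the maximum principle to $1/\Delta$ in each variable. This gives $1/m=\sup_{\partial D\times\partial D}|1/\Delta|\le N_c$. Finally, a shortest segment joining two different circles has length $\delta$ and lies in $\overline D$, where $|f'|\le N_c$. Its image joins two different curves $\Gamma_k$, so $N_c^{-1}\le N_c\delta$. ∎

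## 3. The equation

We look for $f'=G^2$ and $w'=GH$. On the $k$-th circle $T=i\tau G/\overline G$, so (1) becomes
$$H-B(f)\,G=q_k\,\overline{i\tau G}.$$
This is real-linear in $(G,H)$ apart from the coefficient $B(f)$, which is one derivative smoother than $G$.

To absorb the cokernel of $DV(\Lambda_0)$, we add a constant drift $\mu_k$ to $B$ on the $k$-th circle. We take $\mu$ in the space
$$\mathcal N=\Big\{\big(i\gamma_k^0\,\overline{X(\zeta_k^0)}\big)_k:\ X\in\mathfrak g\Big\}\subset\mathbb C^M .$$
A nonzero $X\in\mathfrak g$ has at most one zero and $M\ge2$, so $\dim\mathcal N=\dim\mathfrak g$. The unknown is
$$x=(a,b,\kappa,\Lambda,\mu)\in A^-_{\ell-1}\times A^-_{\ell-1}\times\mathbb R^M\times(\Lambda_0+\mathcal P)\times\mathcal N.$$
Let $\mathcal O$ be the set of $(x,\rho)$, $\rho\in\mathbb R$, with $\delta>0$ and all $\kappa_k\neq0$. On $\mathcal O$ define
$$g=1+\rho Ea,\qquad v_k=\sum_{j\ne k}\frac{\kappa_j}{i(\zeta_k-\zeta_j+\rho\tau)},$$
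$$p=(1+g)Ea,\qquad \eta=g(v+Eb)-i\kappa\bar\tau Ea.$$
To see their meaning for $\rho>0$, set
$$G=1+\rho\,\mathcal Ea,\qquad H=\sum_j\frac{\kappa_j}{i(\zeta-\zeta_j)}+\mathcal Eb,\qquad q=\frac\kappa\rho .$$
Then $G$ has trace $g$, $H$ has trace $h=\frac{\kappa}{i\rho\tau}+v+Eb$, and
$$g^2=1+\rho p,\qquad gh=\frac\kappa{i\rho\tau}+\eta .$$
The coordinates (3) will be
$$\phi=Jp,\qquad\psi=J\eta,\qquad Q=-\Big(\kappa+\frac\gamma{2\pi}\Big)\operatorname{Re}\langle i\tau\eta\rangle .$$
Put $z_k=\zeta_k+\rho\tau+\rho^2(E\phi)_k$, which is the trace of $f$, and $\beta=B(z)+\mu$. Define $F:\mathcal O\to A_{\ell-1}\times\mathbb C^M\times\mathbb R^M$ by
$$\begin{aligned}
F_1&=Eb+i\kappa\,\overline{\tau Ea}+v-\beta g,\\
F_2&=\langle\tau p\rangle,\\
F_3&=\kappa+\rho\operatorname{Re}\langle i\tau\eta\rangle-\frac{\gamma}{2\pi}.
\end{aligned}\tag6$$
These express the boundary condition, the single-valuedness of $\int G^2\,d\zeta$, and the circulations. The maps $F$ and $(\phi,\psi,Q)$ are built from $R$, $v$ and bounded real-multilinear operations. So they are real-analytic on $\mathcal O$, including at $\rho=0$.

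**Lemma 4.** *Let $F(x,\rho)=0$ with $\rho>0$, define $f,w$ by (3), and suppose $m>0$. Then $f'=G^2$ and $w'=GH$. With $u=w'/f'$, we have*
$$h-\beta g=q\,\overline{i\tau g},\tag7$$
$$u=q_k\overline T+B+\mu_k\quad\text{on }\Gamma_k,\tag8$$
$$\gamma_k=q_k\operatorname{length}(\Gamma_k)+2\Omega\operatorname{area}(\Gamma_k),\tag9$$
*where area means enclosed area. If $\mu=0$, then $(\phi,\psi,Q,\Lambda,\rho)$ is a hollow vortex configuration.*

*Proof.* By (5), $F_2=0$ and (2), we have $f'=1+\rho\,\mathcal E\Pi p=G^2$. The equation $F_1=0$ is (7). Dividing it by $g$ gives (8) with $H/G$ in place of $u$. Integrate this against $dz=G^2d\zeta$ around $\Gamma_k$:
$$2\pi\big(\kappa_k+\rho\langle i\tau\eta_k\rangle\big)=\oint GH\,d\zeta=q_k\operatorname{length}(\Gamma_k)+2\Omega\operatorname{area}(\Gamma_k).$$
The right side is real, so $F_3=0$ shows that both sides equal $\gamma_k$. This is (9). Now (5) and (2) give
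$$w'=\sum_k\frac{\kappa_k}{i(\zeta-\zeta_k)}+\mathcal E\Pi\eta=GH,$$
so $u=H/G$. Finally, $F_3=0$ gives $\rho Q=\kappa^2-\gamma^2/4\pi^2$, as (3) requires. ∎

## 4. Proof of Theorem 1(a)

For $X\in\mathfrak g$ and $\Lambda\in\mathbb P_0$,
$$X'\in i\mathbb R,\qquad XB\text{ is real},\qquad \operatorname{Im}(X\,d\bar z)\text{ and }\operatorname{Im}(XB^2dz)\text{ are exact}.\tag{10}$$
Indeed, for $X=1,i,iz$ the form $\operatorname{Im}(X\,d\bar z)$ is the differential of $-\operatorname{Im}z$, $\operatorname{Re}z$, $|z|^2/2$ respectively. In the translating, rotating and stationary cases, $XB$ is a real multiple of $c$, $\Omega|z|^2$, $0$ respectively. Likewise $\operatorname{Im}(XB^2dz)$ is a constant multiple of $d\operatorname{Im}z$, $d|z|^4$, $0$.

**Step 1: solving $F=0$.** By (10), the sum
$$\sum_k\gamma_kX(\zeta_k)V_k(\Lambda)=\frac{X'}{2\pi i}\sum_{j<k}\gamma_j\gamma_k-\sum_k\gamma_k(XB)(\zeta_k)$$
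is real on $\mathbb P_0$. Differentiating at $\Lambda_0$, where $V=0$, shows that $DV(\Lambda_0)\mathbb P_0$ is orthogonal to $\mathcal N$ in $\mathbb C^M=\mathbb R^{2M}$. By non-degeneracy,
$$\mathbb C^M=DV(\Lambda_0)\mathcal P\oplus\mathcal N.\tag{11}$$
At $\rho=0$, (6) reads
$$F=\Big(b+i\kappa\,\overline{\tau a}+V(2\pi\kappa,\zeta_1,\dots,\zeta_M,c,\Omega)-\mu,\ \ 2\langle\tau a\rangle,\ \ \kappa-\frac\gamma{2\pi}\Big).$$
This vanishes at $x_0=(0,0,\gamma^0/2\pi,\Lambda_0,0)$. Note that $b$ carries exactly the negative Fourier modes and $\overline{\tau a}$ exactly the nonnegative ones.

Suppose the value of $D_xF(x_0,0)\dot x$ is prescribed. The third component gives $\dot\kappa$ in terms of $\dot\gamma$, and the second gives $\langle\tau\dot a\rangle$. The mean of the first then prescribes $DV(\Lambda_0)\dot\Lambda-\dot\mu$, which determines $\dot\Lambda$ and $\dot\mu$ by (11). Its other modes give $\dot b$ and the rest of $\dot a$.

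So $D_xF(x_0,0)$ is invertible. The analytic implicit function theorem gives a locally unique branch $x(\rho)$, with $(\phi,\psi,Q)=0$ at $\rho=0$. By Lemma 3, $m>0$ for small $\rho>0$.

**Step 2: the drift vanishes.** Let $\rho>0$ be small, regard $u$ as a function of $z$, and let $X\in\mathfrak g$. By (8),
$$(u-\mu_k)^2dz=q_k^2\,d\bar z+2q_kB\,|dz|+B^2dz\quad\text{on }\Gamma_k .$$
So $\oint_{\Gamma_k}X(u-\mu_k)^2dz$ is real, by (10). The residue at infinity gives
$$\sum_k\oint_{\Gamma_k}Xu^2\,dz=2\pi iX'\Big(\frac{\sum_k\gamma_k}{2\pi i}\Big)^2,$$
which is also real. Subtracting, and using $\oint X\,dz=0$, we obtain
$$\operatorname{Im}\sum_k\mu_k\oint_{\Gamma_k}Xu\,dz=0.\tag{12}$$
Choose $X$ with $\mu_k=i\gamma_k^0\overline{X(\zeta_k^0)}$ for all $k$. Its coefficients are $O(|\mu|)$. On $\Gamma_k$ we have $z=\zeta_k^0+O(\rho)$ and
$$u\,dz=(\kappa_k+i\rho\tau\eta_k)\,d\theta=\Big(\frac{\gamma_k^0}{2\pi}+O(\rho)\Big)d\theta.$$
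Hence $\oint_{\Gamma_k}Xu\,dz=i\bar\mu_k+O(\rho|\mu|)$, and (12) becomes $|\mu|^2(1+O(\rho))=0$. So $\mu=0$ for small $\rho>0$, and Lemma 4 completes the proof. ∎

## 5. Proof of Theorem 1(b)

Write $F_1=L(a,b)+v-\beta$, where
$$L(a,b)=Eb+i\kappa\,\overline{\tau Ea}-\rho\beta Ea .$$
We regard $L$ as a real-linear operator with $\beta$ as a given coefficient.

**Lemma 5.** *Let $\delta>0$ and all $\kappa_k\ne0$, and let $\beta$ lie in the closure of $A_{r+1}$ in $A_r$. Then $L:A_r^-\times A_r^-\to A_r$ has the form $L_0+L_1$, with $L_0$ invertible and $L_1$ compact.*

*Proof.* Take
$$L_0(a,b)=b-\rho\Pi(\beta a)+i\kappa\,\overline{\tau a}.$$
The nonnegative modes determine $a$, and then the negative modes determine $b$. So $L_0$ is invertible.

The remainder consists of terms containing the compact operator $R$, and the Hankel operator $a\mapsto-\rho(1-\Pi)(\beta a)$. The latter has finite rank when $\beta$ is a trigonometric polynomial, and its norm is $O(\|\beta\|_{A_r})$. By Fejér's theorem, our $\beta$ is a limit of trigonometric polynomials in $A_r$. So this operator is compact too. ∎

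Now $D_{(a,b)}F_1$ is $L$ plus a term coming from the variation of $\beta$. That term factors through the compact inclusion $A_\ell\subset A_{\ell-1}$. The other unknowns $(\kappa,\Lambda,\mu)$ and the other equations $(F_2,F_3)$ both have real dimension $3M$. Hence $D_xF$ is Fredholm of index zero throughout $\mathcal O$.

**Lemma 6.** *Consider a sequence of zeros of $F$ whose components $(\kappa,\Lambda,\mu,\rho)$ converge to a limit with $\delta>0$ and all $\kappa_k\neq0$. Suppose that $y=(a,b)$ is bounded in $L^2$ and $z$ is bounded in $C^1$ along the sequence. Then a subsequence converges in $\mathcal O$.*

*Proof.* We index the sequence by $n$ and pass to subsequences freely. By Arzelà–Ascoli, $z_n$ converges in $A_0$.

Suppose $z_n$ converges in $A_r$ for some $r\le\ell-1$. Then $\beta_n-v_n$ converges in $A_r$, and the corresponding operators $L^{(n)}$ converge in norm to an operator $L=L_0+L_1$ as in Lemma 5. Put $t_n=\max(1,\|y_n\|_{A_r})$ and $e_n=y_n/t_n$. The equation $F_1=0$ gives
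$$L_0e_n=\frac{\beta_n-v_n}{t_n}+(L-L^{(n)})e_n-L_1e_n .$$
The right side has a convergent subsequence, so we may assume that $e_n$ converges in $A_r$. If $t_n\to\infty$, the limit would have norm one in $A_r$ and norm zero in $L^2$. So $t_n$ is bounded, and we may assume that $y_n$ converges in $A_r$.

Since $J$ gains a derivative, $z_n$ then converges in $A_{r+1}$. Induction on $r$ completes the proof. ∎

Lemma 6 implies hypothesis 3 of Theorem A, so we obtain a global curve of zeros of $F$. The drift $\mu$ vanishes on an initial segment. By local analyticity it vanishes on the whole curve.

Let $s_*\in(0,\infty]$ be maximal such that $\rho>0$ and $m>0$ on $(0,s_*)$. By Lemma 4, this part of the curve consists of hollow vortex configurations, each with finite $N_c+N_v$. After reparametrizing $[0,s_*)$ as $[0,\infty)$, it remains to prove that $N_c+N_v+|\Lambda|\to\infty$ as $s\uparrow s_*$.

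Suppose instead that this quantity is at most $K$ along a sequence $s_n\uparrow s_*$. Along the sequence,
$$\begin{gathered}
m\ge K^{-1},\qquad \delta\ge K^{-2},\qquad K^{-1}\le|q_k|\le K,\qquad |g_k|^2\le K,\\
\rho\le K,\qquad |z_k-\zeta_k|+|\partial_\theta z_k|\le C\rho .
\end{gathered}\tag{13}$$
The first line follows from Lemma 3 and the definitions of $N_c$ and $N_v$. The bound on $\rho$ holds because $2\rho<|\zeta_1-\zeta_2|$. The last bound follows from $|\partial_\theta z_k|=\rho|g_k|^2$, from $z_k-\zeta_k=\rho\tau+\rho(EJg^2)_k$, and from (4).

By (9) and the isoperimetric inequality,
$$|\gamma_k|\le2\pi K^2\big(\rho+|\Omega|\rho^2\big).\tag{14}$$
Since $\gamma_j$ is a nonzero constant, $\rho(s_n)$ is bounded away from zero.

If $s_*<\infty$, continuity gives $\rho>0$ and $m>0$ at $s_*$ and slightly beyond. This contradicts maximality.

If $s_*=\infty$, the curve never returns to $\rho=0$, so it is not periodic. Along the sequence, $|\kappa_k|=\rho|q_k|$ is bounded above and away from zero. By (13) and (7), $z$ is bounded in $C^1$, and $g,h$ are uniformly bounded. Hence
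$$a=\rho^{-1}\Pi g,\qquad b=\Pi h-\frac{\kappa}{i\rho\tau}$$
are bounded in $L^2$. Lemma 6 gives a subsequence converging in $\mathcal O$. This contradicts Theorem A and completes the proof of Theorem 1. ∎

## 6. Complements

### 6.1 Uniqueness, parity and asymptotics

These are the additional conclusions of [CWW, Theorem 6.1].

**Uniqueness.** Take a hollow vortex configuration with $\Lambda\in\Lambda_0+\mathcal P$ and $(\phi,\psi,\Lambda,\rho)$ near $(0,0,\Lambda_0,0)$. Then $G=\sqrt{f'}$, $H=w'/G$, $\kappa=\rho q$ and $\mu=0$ define a zero of $F$, by (2).

Since $g=(1+\rho E\partial_\tau\phi)^{1/2}$, the function $a=\rho^{-1}\Pi g$ is small. By (9), $\kappa$ is near $\gamma^0/2\pi$. The equation $\Pi F_1=0$ gives $b=\Pi(\beta g-i\kappa\overline{\tau Ea})$, which is small too. So the configuration lies on the branch of Theorem 1(a).

**Parity.** The substitution $(a(\tau),b(\tau),\rho)\mapsto(-a(-\tau),b(-\tau),-\rho)$ preserves the zeros of $F$. By local uniqueness, $\kappa$ and $\Lambda$ are even in $\rho$, $Q$ is odd, and
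$$\phi^{-\rho}(\tau)=\phi^\rho(-\tau),\qquad\psi^{-\rho}(\tau)=-\psi^\rho(-\tau).$$

**Asymptotics.** Let $S_k=-\frac12\sum_{j\ne k}\frac{\gamma_j^0}{2\pi i}(\zeta_j^0-\zeta_k^0)^{-2}$. Differentiating $F_1=0$ along the branch at $\rho=0$ gives
$$\dot b+i\kappa\,\overline{\tau\dot a}+2S\tau+i\Omega^0\bar\tau=0.$$
So $\dot b=-i\Omega^0\tau^{-1}$ and $\dot a=-2i\overline S\kappa^{-1}\tau^{-2}$. Therefore $\Lambda=\Lambda_0+O(\rho^2)$ and
$$\phi_k=\frac{8\pi i\overline{S_k}}{\gamma_k^0}\,\frac\rho\tau+O(\rho^2),\qquad \psi_k=\overline{S_k}\,\frac{\rho}{\tau^{2}}+O(\rho^2),\qquad Q_k=-\frac{\gamma_k^0\Omega^0}{\pi}\rho+O(\rho^3).$$
These agree with [CWW, Theorem 6.1], except that $Q$ is stated there to be even and $O(\rho^2)$. The linear term in the rotating case is forced by (9), and is consistent with the estimate $Q=O(\rho)$ in [CWW, §1.3].

### 6.2 Proof of Theorem 2

The map $V$ is linear in $(\gamma,c,\Omega)$, so $(\gamma^0,0,c^0,\Omega^0)$ lies in $\ker DV(\Lambda_0)$ and hence not in $\mathcal P$. If $\mathcal P$ is a coordinate subspace, it must omit one of the nonzero coordinates of this vector. So the hypothesis is automatic in that case.

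The construction of the curve in Section 5 did not use the hypothesis on $\gamma_j$. Suppose that $N_c+N_v+\max_k|\zeta_k|\le K$ along a sequence $s_n\uparrow s_*$. Then (13) and (14) still hold. We show that $\rho$ is bounded away from zero and $\Lambda$ is bounded. The last two paragraphs of Section 5 then give a contradiction.

**The radius.** Put $\sigma=1+|c|+|\Omega|$. By (13) and (7), $g=O(1)$ and $h=O(\sigma)$. By (2) and (4), uniformly on $\mathbb T$,
$$g=1+\Pi g+O(\rho),\qquad h=\Pi h+O(\rho\sigma).$$
Hence
$$\langle g\rangle=1+O(\rho),\qquad\langle h\rangle=O(\rho\sigma),\qquad 0=\langle\tau g^2\rangle=2\langle\tau g\rangle+O(\rho).$$
Taking the mean of (7) gives $B(\zeta_k)=O(\rho\sigma)$ for every $k$. Since $|\zeta_1-\zeta_2|\ge K^{-2}$, it follows that $|c|+|\Omega|=O(\rho\sigma)$.

If $\rho\to0$ along a subsequence, then $c,\Omega\to0$, and $\gamma\to0$ by (14). This contradicts the hypothesis.

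**The parameters.** If $\Omega$ is not constant on $\Lambda_0+\mathcal P$, then $c=0$, so some $\gamma_j$ is constant. The parametrizations $z_j$ of $\Gamma_j$ are bounded and uniformly bi-Lipschitz. Every subsequence therefore has a further subsequence converging uniformly to a Jordan curve, so $\operatorname{area}(\Gamma_j)$ is bounded away from zero. Then (9) bounds $\Omega$.

Thus $\Omega$ is bounded in all cases, and (14) bounds every $\gamma_k$. Finally, if $c\ne0$ then $\Omega=0$, so $U$ is holomorphic with $U(\infty)=-c$. The maximum principle gives $|c|\le N_v$. ∎

### 6.3 The three symmetric examples

| configuration | $\gamma^0$ | centres | $(c^0,\Omega^0)$ | varying parameter |
|---|---|---|---|---|
| rotating pair | $(1,1)$ | $(1,-1)$ | $(0,\frac1{4\pi})$ | $\Omega$ |
| stationary tripole | $(2,-1,2)$ | $(1,0,-1)$ | $(0,0)$ | $\gamma_2$ |
| translating pair | $(1,-1)$ | $(i,-i)$ | $(\frac1{4\pi},0)$ | $c$ |

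For $\epsilon=\pm1$, put $\chi=-\epsilon$ in the first two cases and $\chi=1$ in the third.

**Corollary 7.** *Each of these configurations generates a global curve as in Theorem 1, along which only the listed component of $\Lambda$ varies. For both signs $\epsilon$, the solutions satisfy*
$$f(\epsilon\bar\zeta)=\epsilon\overline{f(\zeta)},\qquad U(\epsilon\bar\zeta)=\chi\overline{U(\zeta)}.$$
*Along the curve, $N_c+N_v\to\infty$.*

This gives the families of [CWW, Theorems 1.1–1.3]. For the rotating pair, [CWW] allows a third alternative, blowup of the angular momentum. The corollary shows that conformal or velocity degeneracy always occurs.

*Proof.* For each $\epsilon$, define $k'$ by $\zeta_{k'}=\epsilon\bar\zeta_k$, and set $y_k^*(\tau)=\overline{y_{k'}(\epsilon\bar\tau)}$. This involution is antilinear and multiplicative. It commutes with conjugation, $\Pi$ and $E$, and
$$\tau^*=\epsilon\tau,\qquad (Jy)^*=\epsilon Jy^*,\qquad \gamma^*=-\epsilon\chi\gamma.$$
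Let only the listed parameter vary, and restrict $F$ to the closed subspace where, for both signs,
$$a^*=a,\qquad b^*=\chi b,\qquad\kappa^*=-\epsilon\chi\kappa,\qquad\mu=0.$$
There $g^*=g$ and $z^*=\epsilon z$, while $v,\beta,\eta$ are multiplied by $\chi$. So $F$ takes values in the subspace
$$F_1^*=\chi F_1,\qquad F_2^*=\epsilon F_2,\qquad F_3^*=-\epsilon\chi F_3 .$$

The constant vectors with $y^*=\chi y$ for both signs form a real line. In the three cases it is spanned by
$$\partial_\Omega V=(i,-i),\qquad \partial_{\gamma_2}V=\tfrac1{2\pi i}(1,0,-1),\qquad\partial_cV=-(1,1).$$
This replaces (11). The map $y\mapsto i\kappa\bar y$ identifies the target space of $F_2$ with this line. So Step 1 of Section 4 applies to the restricted map, and Step 2 is not needed.

The splitting $L_0+L_1$ respects the symmetries, and the remaining unknowns and equations again have equal dimension. So Sections 5 and 6.2 apply as well. Since $\gamma_1$ and the centres are fixed, $N_c+N_v\to\infty$. ∎
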